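\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Birational boundedness of $F$-split threefolds]{A Short Proof of Birational Boundedness for Globally $F$-split Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stigant's theorem, which bounds birationally a class of $F$-split log Calabi--Yau threefolds, apart from those birational to a Fano threefold of Picard number one. Conic bundles are bounded through the ramification of their Brauer class, which we control with products of logarithmic differentials. Del Pezzo fibrations are bounded by applying one consequence of the cone theorem twice.
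\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to bound varieties of log Calabi--Yau type is to run an MMP and then study the base and the fibres of a Mori fibre space. In characteristic $p$ this is costly, since generic smoothness, Bertini's theorem and Kawamata--Viehweg vanishing can all fail. Stigant carried it out for $F$-split threefolds and obtained the theorem below \cite[Theorem 1.1]{Sti}. Our purpose is to prove it more simply.

\begin{theorem}\label{main}
Given $0<\delta,\epsilon<1$, denote by $S_{\delta,\epsilon}$ the class of projective threefolds $X$ such that
\begin{itemize}
\item the ground field is algebraically closed of characteristic $p>\max\{7,2/\delta\}$;
\item $X$ is $F$-split, rationally chain connected and terminal; and
\item there is an $\epsilon$-klt log Calabi--Yau pair $(X,\Delta)$, with $\Delta$ a non-zero boundary whose coefficients exceed $\delta$.
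\end{itemize}
There is $N=N(\delta,\epsilon)$ such that each $X\in S_{\delta,\epsilon}$ is birational either to a Fano threefold $X'\in S_{\delta,\epsilon}$ of Picard number $1$, or to a hypersurface of degree at most $N$ in $\PP^4$. These hypersurfaces form a set bounded over $\Z$.
\end{theorem}

\begin{remark}
In \cite{Sti} the condition $\Delta\neq0$ is implicit in the theorem and explicit in the first step of its proof, \cite[Lemma 7.1]{Sti}. Allowing $\Delta=0$ would add a separate assertion about terminal threefolds with $K_X\equiv0$. That assertion is proved neither there nor here, except that no such $X$ has $K_X$ Cartier (Remark \ref{zero}).
\end{remark}

As in \cite{Sti}, the MMP leaves us with conic bundles and del Pezzo fibrations. For a conic bundle, the original proof develops a canonical bundle formula and a Bertini theorem for tame fibrations, and extends Alexeev's boundedness of surfaces to a statement over $\Z$. It then bounds the anticanonical volume using a connectedness theorem, and lifts sections from a surface. We use none of these steps. The birational type of a conic bundle depends only on a Brauer class on the base, so it is enough to bound the ramification curve of that class on a single Hirzebruch surface. We do so with two anticanonical divisors on the base, built from the forms $d\log\frac{z-x_i}{z-x_j}$, where the $x_i$ are the points of $\Delta$ on the geometric generic fibre. The inputs we add are standard facts about Brauer groups of surfaces and Deligne's generic base change theorem.

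For a del Pezzo fibration with fibre $G$ we keep the plan of \cite{Sti}, which follows work in characteristic zero \cite{JiaC,CDHJS}: make $-K_X+nG$ ample, bound its volume, and obtain sections from the Frobenius splitting. Two theorems of C.~Jiang on log canonical thresholds are used for this in \cite{Sti}. We replace one by a count of blowups and the other by a multiplicity estimate. The connectedness theorem is again unnecessary, because the lemma that gives ampleness also bounds the volume.

Several other ideas are borrowed. Describing conic bundles by their ramification goes back to Artin and Mumford \cite{AM}, and bounding them this way is familiar in characteristic zero; see for instance \cite{PS26}. Koll\'ar \cite{Kol17} studied how an anticanonical divisor constrains the ramification. Proposition \ref{two}(1) is a weak form of the canonical bundle formula of \cite{PS09}, adapted to characteristic $p$ in \cite{CTX,Wit,Sti}. Its proof uses the classical bracket invariants of weighted points on a line \cite[Chapter 3]{GIT}, written as differential forms. Lemma \ref{nef} is a variant of the non-lc cone theorem in \cite[Section 3]{Sti}; see also \cite{Wit} for the use of the cone theorem to obtain positivity over a curve.

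Boundedness of $\epsilon$-lc weak log Fano threefolds in sufficiently large characteristic has recently been announced by J.~Liu and by X.~Jiang; see \cite{JiaX}. Those results do not cover the pairs or the range of primes in Theorem \ref{main}, and we do not use them.

Sections \ref{S-def} and \ref{S-pre} fix terminology and state the results we quote. Conic bundles are treated in Section \ref{S-conic} and del Pezzo fibrations in Section \ref{S-dp}. Theorem \ref{main} is deduced in Section \ref{S-end}.

\section{Definitions}\label{S-def}

Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p>0$. We follow \cite{KM}, except that $a(E,X,\Delta)$ denotes the \emph{log} discrepancy. A prime divisor $E$ over $X$ is identified with its valuation $\ord_E$. A pair $(X,\Delta)$, with $\Delta$ an effective $\mathbb{R}$-divisor, is \emph{$\epsilon$-klt} if $\inf_E a(E,X,\Delta)>\epsilon$, where divisors on $X$ are included. It is \emph{log Calabi--Yau} if $K_X+\Delta\equiv0$.

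A variety $X$ is \emph{$F$-split} if $\OO_X\to F_*\OO_X$ splits. A projective variety is \emph{rationally chain connected} if, over an uncountable algebraically closed extension of $k$, any two of its points are joined by a chain of rational curves. A set of varieties is \emph{bounded over $\Z$} if its members are geometric fibres of one flat projective family over a reduced quasi-projective $\Z$-scheme. Hypersurfaces of bounded degree in $\PP^4$ have this property.

From now on we fix $\delta,\epsilon$ and an integer
\[
q\geq 3/\min\{\delta,\epsilon\}.
\]
A number is called \emph{bounded} if it has an upper bound depending only on $q$.

\begin{definition}
An \emph{admissible fibration} $f\colon (X,\Delta)\to Z$ consists of a pair as in Theorem \ref{main}, with $X$ $\Q$-factorial and $\Delta$ a $\Q$-divisor, together with a $K_X$-Mori fibre space $f\colon X\to Z$.
\end{definition}

\section{Preliminary Results}\label{S-pre}

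We freely use log resolutions of threefolds \cite{CP}, the negativity lemma \cite[Lemma 3.39]{KM} and the classification of smooth surfaces. The next theorem collects what we need from the MMP; see \cite{Bir,BW} and the references there.

\begin{theorem}\label{mmp}
Let $(V,B)$ be a projective klt threefold in characteristic $p>5$, with $B$ a $\Q$-divisor. Then $V$ has a small $\Q$-factorialisation \cite[Theorem 2.14]{GNT}. Suppose that $V$ is $\Q$-factorial, and let $g\colon V\to T$ be a contraction to a projective variety.
\begin{enumerate}
\item Each $(K_V+B)$-negative extremal ray is spanned by a curve $C$ satisfying $(K_V+B)\cdot C\geq-6$ \cite[Theorem 1.1]{BW}.
\item Some $(K_V+B)$-MMP over $T$ terminates, in a minimal model or a Mori fibre space over $T$ \cite[Theorem 2.13]{GNT}.
\item If $-(K_V+B)$ is $g$-ample, every $\Q$-divisor which is numerically trivial over $T$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor \cite[Theorem 2.9]{GNT}.
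\item If $g$ is a small birational contraction and $K_V+B\equiv0$, the fibres of $g$ are rationally chain connected \cite[Section 4]{GNT}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.6]{PW}}]\label{smooth}
If $p>7$, the generic fibre of a terminal threefold Mori fibre space over a curve is smooth.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and the sentence following it]{PZ}}]\label{ordinary}
A smooth projective $F$-split variety with numerically trivial canonical class is not uniruled.
\end{theorem}

The following facts go back to \cite{MR}.

\begin{lemma}\label{split}
Let $X$ be a normal projective $F$-split variety.
\begin{enumerate}
\item The target of any contraction from $X$ is $F$-split. So is any normal variety which, outside a closed set of codimension at least $2$, is isomorphic to an open subset of $X$.
\item $H^1(X,\OO_X(M))=0$ for every ample $\Q$-Cartier Weil divisor $M$.
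\end{enumerate}
\end{lemma}

\begin{proof}
A splitting can be pushed forward, restricted to an open set, and extended across codimension $2$. This gives (1). It also shows, working on the smooth locus, that $\OO_X(M)$ is a direct summand of $F^e_*\OO_X(p^eM)$. For $e\gg0$ the latter sheaf has no $H^1$, by Serre vanishing applied to the sheaves $\OO_X(jM)$ with $j\geq 0$ less than the Cartier index of $M$.
\end{proof}

Let $K$ be a field of characteristic other than $2$. A smooth conic $Q$ over $K$ is determined by its class in $\Br(K)[2]=H^2(K,\mu_2)$, and this class vanishes over $K(Q)$. The conic $au^2+bv^2=w^2$ has class the symbol $(a,b)$. At a discrete valuation $P$ whose residue field $k(P)$ has characteristic other than $2$, a class $\alpha$ has a \emph{residue} $\partial_P\alpha\in k(P)^*/k(P)^{*2}$. We call $\alpha$ \emph{ramified} at $P$ if this is non-trivial. At an extension of $P$ with ramification index $r$, the residue is the image of $(\partial_P\alpha)^r$. See \cite[Chapters 1 and 7]{CTS}.

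\begin{theorem}\label{brauer}
Let $W$ be a smooth projective rational surface over an algebraically closed field of characteristic other than $2$, and let $\alpha$ be a $2$-torsion Brauer class of its function field.
\begin{enumerate}
\item If $\alpha$ is unramified at every curve of an open set $U\subseteq W$, then it comes from $H^2(U,\mu_2)$ \textup{(}purity \cite[Section 3.7]{CTS} and the Kummer sequence\textup{)}.
\item If $P\subset W$ is a smooth curve and $\partial_P\alpha$ has odd order at a point, then $\alpha$ is ramified along a second curve through that point \cite[Section 3]{AM}.
\item $\alpha$ is a symbol $(a,b)$ \cite{dJ}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Th.\ finitude, Th\'eor\`eme 1.9]{Del}}]\label{deligne}
Let $g\colon U\to T$ be a morphism of schemes of finite type over $\Z[1/2]$, with $T$ integral. Over a dense open subset of $T$, the \'etale sheaf $R^2g_*\mu_2$ is locally constant with finite stalks, and its formation commutes with every base change.
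\end{theorem}

\section{Conic Bundles}\label{S-conic}

In this section we prove the following.

\begin{theorem}\label{conic}
If $f\colon(X,\Delta)\to Z$ is admissible and $\dim Z=2$, then $X$ is birational to a hypersurface of bounded degree in $\PP^4$.
\end{theorem}

Let $K=k(Z)$ and let $\mu\colon W\to Z$ be the minimal resolution, so that $K_W$ is $\mu$-nef. The generic fibre $Q$ of $f$ is a regular conic over $K$ \cite[Lemma 10.6]{Kol13}, and it is smooth because $p\neq2$. Let $\alpha$ be its Brauer class and $R\subset W$ the reduced curve along which $\alpha$ is ramified. Put $c=1/(q\,(q!)^2)$. The main step is the construction of two anticanonical divisors.

\begin{proposition}\label{two}\leavevmode
\begin{enumerate}
\item For each prime divisor $P\subset W$ there is an effective $\Q$-divisor $\Theta\equiv-K_W$ with $\coeff_P\Theta\leq1-c$.
\item There is an effective $\Q$-divisor $\Theta\equiv-K_W$ with $\mu_*\Theta\geq c\,\mu_*R$.
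\end{enumerate}
\end{proposition}

\subsection{Logarithmic forms}

The divisor $\Delta_Q=\Delta|_Q$ has degree $2$, so its support has degree $n<2/\delta<\min\{p,q\}$. The support is therefore \'etale over $K$. Let $K'$ be its splitting field and $\Gamma$ the Galois group. The order $\gamma=|\Gamma|$ divides $n!$, so $\gamma\leq q!$ and $p\nmid\gamma$. On $Q_{K'}\cong\PP^1_{K'}$ we have
\[
\Delta_Q=\sum_{i=1}^n d_ix_i,\qquad \sum_i d_i=2,\qquad \frac3q<d_i<1-\frac3q,
\]
with distinct rational points $x_i$. In particular $n\geq3$. Let $W'$ be the normalisation of $W$ in $K'$.

By an \emph{$l$-form} we mean an element of $\Omega_{K'(Q)/K'}^{\otimes l}$. The $\Gamma$-invariant ones are those defined over $K$. A prime divisor $E$ over $X$ \emph{lies over} a prime divisor $P\subset W$ if $\ord_E|_K=r_E\ord_P$ with $r_E\geq1$. In that case choose a rational differential $\theta_P\in\Omega^2_{K/k}$ with a simple pole along $P$. For an invariant $l$-form $\sigma$ put
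\[
\nu_E(\sigma)=\ord_E(\sigma\wedge\theta_P^l)+l,
\]
where $(h\,du^{\otimes l})\wedge\theta_P^l$ means $h\,(du\wedge\theta_P)^{\otimes l}$. This does not depend on $\theta_P$. We may therefore take $\theta_P=d\log\pi\wedge d\log y$, with $\pi$ a uniformiser at $P$ and $y$ a unit whose restriction to $P$ has non-zero differential. The same formula defines $\nu_{E'}$ on all forms, for a divisorial valuation $E'$ of $K'(Q)$ lying over a prime divisor $P'\subset W'$. These functions have three properties.
\begin{enumerate}
\item[(a)] They are valuations on the graded ring of forms, since
\[
\nu_{E'}(h\,du^{\otimes l})=\ord_{E'}h+l\,\nu_{E'}(du).
\]
\item[(b)] We have $\nu_{E'}(d\log u)\geq0$, since a wedge product of logarithmic differentials has at most a simple pole along any divisor.
\item[(c)] If $E'$ extends $E$ with ramification index $e$, then $\nu_{E'}=e\,\nu_E$ on invariant forms. Indeed $p\nmid\gamma$, so all ramification in $K'/K$ and $K'(Q)/K(Q)$ is tame, with separable residue extensions. By the Hurwitz formula, pullback then multiplies the quantity $1+\ord$ of a top differential by the ramification index. Apply this first to $\theta_P$ and then to $du\wedge\theta_P$.
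\end{enumerate}

\begin{lemma}\label{formula}
Let $\sigma$ be a non-zero invariant $l$-form with divisor $-l\Delta_Q$ on $Q$, such that $\nu_E(\sigma)\geq0$ for all $E$. Then there is an effective $\Q$-divisor $\Theta\equiv-K_W$ such that, whenever $E$ lies over $P$,
\begin{equation}\label{coefficient}
\coeff_P\Theta=1-\frac{a(E,X,\Delta)}{r_E}+\frac{\nu_E(\sigma)}{l\,r_E}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a non-zero $\theta\in\Omega^2_{K/k}$. The divisor $D=\frac1l\divi_X(\sigma\wedge\theta^l)+\Delta$ is vertical and $\Q$-linearly equivalent to $K_X+\Delta$. By Theorem \ref{mmp}(3), applied to $(X,0)$, we have $D\sim_\Q f^*L$ with $L\equiv0$. A rational function with vertical divisor lies in $K$, so we may choose $L$ with $D=f^*L$. Put $\Theta=\mu^*L-\divi_W\theta$. Then
\begin{align*}
a(E,X,\Delta)&=1+\tfrac1l\ord_E(\sigma\wedge\theta^l)-r_E\coeff_P\mu^*L\\
&=\tfrac1l\nu_E(\sigma)+r_E\bigl(1+\ord_P\theta-\coeff_P\mu^*L\bigr),
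\end{align*}
which is \eqref{coefficient}. If $P$ is not $\mu$-exceptional we can take $E$ to be a divisor on $X$. Then $a(E,X,\Delta)\leq1$, so $\coeff_P\Theta\geq0$. Thus $\mu_*\Theta\geq0$. As $-\Theta\equiv K_W$ is $\mu$-nef, the negativity lemma gives $\Theta\geq0$.
\end{proof}

For $i\neq j$ let $\omega_{ij}=d\log u$, where $u$ has divisor $x_i-x_j$ on $\PP^1_{K'}$. This $1$-form has divisor $-x_i-x_j$. Fix a multiple $m$ of $q$ such that $m\Delta$ is integral. A \emph{monomial} is a product of $m$ forms $\omega_{ij}$ having divisor $-m\Delta_Q$. Giving one amounts to grouping the $2m$ points of $m\Delta_Q$ into pairs of distinct points, for which we use the following observation.
\begin{quote}
$(*)$ If $2s$ objects are divided into classes of size at most $s$, they can be paired so that no pair lies in one class. Indeed, list them class by class and pair the $i$-th with the $(s+i)$-th.
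\end{quote}

The group $\Gamma$ permutes the monomials. For a monomial $\tau$ and $1\leq j\leq\gamma$, let $\sigma_j(\tau)$ be the $j$-th elementary symmetric function of the family $(g\tau)_{g\in\Gamma}$. This is an invariant $jm$-form. Its terms all have divisor $-jm\Delta_Q$, so they are proportional over $K'$. By (a)--(c), \emph{Lemma \ref{formula} applies to $\sigma_j(\tau)$ whenever it is non-zero}.

Given $P'\subset W'$ and a coordinate $z$ on $\PP^1_{K'}$, let $E_z$ denote the divisor $P'\times\PP^1$ on the corresponding model $W'\times\PP^1$. This is the Gauss valuation, the only one over $P'$ at which $z$ is a unit with residue transcendental over $k(P')$.

\begin{lemma}\label{gauss}\leavevmode
\begin{enumerate}
\item If $z(x_i)$ and $z(x_j)$ have distinct reductions in $\PP^1(k(P'))$, then $\nu_{E_z}(\omega_{ij})=0$.
\item If $z$ takes the values $0,1,\infty$ at $x_1,x_2,x_3$, then $\nu_{E'}(\omega_{12}\omega_{13}\omega_{23})\geq1$ for every $E'\neq E_z$ lying over $P'$.
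\end{enumerate}
\end{lemma}

\begin{proof}
(1) Changing $z$ by an element of $\mathrm{PGL}_2(\OO_{W',P'})$ does not change $E_z$. So we may assume $\omega_{ij}=dz/z$, and the claim is clear.

(2) Up to sign the three forms are $dz/(z(z-1))$, $dz/z$ and $dz/(z-1)$. If the inequality fails then, by (b), $\nu_{E'}$ vanishes on each of them. Hence $z$ is a unit at $E'$, and $d\log z\wedge d\log\pi\wedge d\log y$ has a pole there, where $\pi$ and $y$ are chosen at $P'$. Its residue is an integer multiple of $d\log\bar z\wedge d\log\bar y$, so $\bar z$ and $\bar y$ are algebraically independent over $k$. This forces $E'=E_z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
(1) Fix $P'$ over $P$, and a coordinate $z$ which is finite at every $x_i$. Give $x_i$ the weight $d_i$. Among the sets of points $x_i$ of total weight greater than $1$, choose one of least $P'$-adic diameter. It has at least two elements, and after an affine change of $z$ its diameter is attained by the points $0$ and $1$. The points reducing to $\infty$ lie outside this set, so their total weight is less than $1$. The points with any given finite reduction form a set of smaller diameter, so their total weight is at most $1$.

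By $(*)$ we can now group $m\Delta_Q$ into pairs of points with distinct reductions. The resulting monomial $\tau$ has $\nu_{E_z}(\tau)=0$ by Lemma \ref{gauss}(1). Let $j\geq1$ be the number of $g\in\Gamma$ with $\nu_{E_z}(g\tau)=0$. Exactly one term of $\sigma=\sigma_j(\tau)$ has value $0$ and the others have positive value, so $\sigma\neq0$ and $\nu_{E_z}(\sigma)=0$.

The valuation $E_z$ extends a divisorial valuation $E$ of $k(X)$ \cite[Lemma 2.45]{KM}, and $r_E$ divides the ramification index of $P'$ over $P$. Hence $r_E\leq\gamma$, and \eqref{coefficient} gives
\[
\coeff_P\Theta\leq1-\epsilon/\gamma\leq1-c.
\]

(2) The divisor $m\Delta_Q-\frac{2m}q(x_1+x_2+x_3)$ is effective of degree $2m(1-3/q)$, and no coefficient exceeds half its degree. By $(*)$ there is therefore a monomial $\tau$ whose factors include $(\omega_{12}\omega_{13}\omega_{23})^{m/q}$. Apply Lemma \ref{formula} to $\sigma=\prod_{g\in\Gamma}g\tau$, with $l=\gamma m$. Let $P$ be a component of $R$ which is not $\mu$-exceptional, and let $E\subset X$ be a prime divisor over $P$. If $r_E\geq2$, then \eqref{coefficient} gives $\coeff_P\Theta\geq1/2\geq c$.

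Suppose that $r_E=1$. Since $\alpha$ vanishes over $k(X)$, the non-square $\partial_P\alpha$ becomes a square in $k(E)$. Thus $k(E)$ is not geometrically integral over $k(P)$. Fix $P'$ over $P$, and $z$ as in Lemma \ref{gauss}(2). The ring $\OO_{X,E}\otimes_{\OO_{W,P}}\OO_{W',P'}$ is a domain with fraction field $K'(Q)$. Its quotient by a uniformiser of $P'$ is
\[
k(E)\otimes_{k(P)}k(P'),
\]
which is a product of fields because $k(P')/k(P)$ is separable. Each factor is therefore the residue field of a divisorial valuation $E'$ over both $E$ and $P'$. The product is not geometrically integral over $k(P')$, so it is not $k(P')(\bar z)$. Hence some such $E'$ differs from $E_z$, and Lemma \ref{gauss}(2) gives
\[
\gamma\,\nu_E(\sigma)\geq\nu_{E'}(\sigma)\geq\nu_{E'}(\tau)\geq m/q.
\]
By \eqref{coefficient}, $\coeff_P\Theta\geq1/(q\gamma^2)\geq c$.
\end{proof}

\subsection{The ramification curve}

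\begin{lemma}\label{rational}
Every $\mu$-exceptional curve is isomorphic to $\PP^1$, and $W$ is rational.
\end{lemma}

\begin{proof}
Let $P$ be exceptional and take $\Theta$ as in Proposition \ref{two}(1). Then
\[
(K_W+P)\cdot P=(P-\Theta)\cdot P\leq cP^2<0,
\]
so $P\cong\PP^1$. As $Z$ is rationally chain connected, it follows that $W$ is too.

Suppose that $K_W\equiv0$. By Lemma \ref{split} the surface $Z$ has a Frobenius splitting, which is given by a section of $(1-p)K_Z$. The divisor of this section on $W$ is numerically trivial and has effective pushforward, so it is effective by the negativity lemma. Thus $W$ is $F$-split, contradicting Theorem \ref{ordinary}. Hence $-K_W$ is numerically equivalent to a non-zero effective divisor, and $W$ is birationally ruled. Being rationally chain connected, it is rational.
\end{proof}

\begin{lemma}\label{plane}
We can write $K=k(x,y)$ so that $\alpha$ is unramified on $\{\phi\neq0\}\subseteq\mathbb{A}^2$, for a non-zero polynomial $\phi$ of degree at most $6/c^2$.
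\end{lemma}

\begin{proof}
We first check that $K_W+cR$ is $\mu$-nef. Since $K_W$ is $\mu$-nef, it suffices to show that $(K_W+R)\cdot P\geq0$ for each exceptional curve $P\subseteq R$. The non-square $\partial_P\alpha$ has odd order at two or more points of $P\cong\PP^1$. So $(R-P)\cdot P\geq2$ by Theorem \ref{brauer}(2), as required.

Take $\Theta$ as in Proposition \ref{two}(2). As $-(\Theta-cR)\equiv K_W+cR$, the negativity lemma gives $\Theta\geq cR$. If $W=\PP^2$, then $\deg R\leq3/c$ and we are done.

Otherwise $W$ has a birational morphism to a Hirzebruch surface $\mathbb{F}_s$, with fibre $\ell$ and section $\Sigma$ of square $-s$. Apply Proposition \ref{two}(1) to the strict transform of $\Sigma$ and push forward. This gives
\[
2-s=-K_{\mathbb{F}_s}\cdot\Sigma\geq-(1-c)s,
\]
so $s\leq2/c$. Take the standard coordinates $x,y$ on $\mathbb{F}_s\setminus(\Sigma\cup\ell)=\mathbb{A}^2$, and let $\phi$ be the equation there of the pushforward $R_0$ of $R$. The closures of the lines on which $x$ or $y$ is constant have the nef classes $\ell$ and $\Sigma+s\ell$. Since $cR\leq\Theta$,
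\[
\deg\phi\leq R_0\cdot(\Sigma+(s+1)\ell)\leq-\tfrac1cK_{\mathbb{F}_s}\cdot(\Sigma+(s+1)\ell)=\frac{s+4}c\leq\frac6{c^2}.\qedhere
\]
\end{proof}

\subsection{Bounded equations}

\begin{lemma}\label{symbols}
For each $d$ there is $N_d$ with the following property. Let $k$ be an algebraically closed field of characteristic other than $2$, and let $\phi\in k[x,y]$ be non-zero of degree at most $d$. Then every class in $\Br(k(x,y))[2]$ which is unramified on $U_\phi=\{\phi\neq0\}$ is a symbol $(a,b)$, with $a,b\in k[x,y]$ of degree at most $N_d$.
\end{lemma}

\begin{proof}
By Theorem \ref{brauer}(1) the classes in question come from $H^2(U_\phi,\mu_2)$. The polynomials $\phi$ are the geometric points of a scheme of finite type over $\Z[1/2]$. Let $T_0$ be an integral closed subscheme of it. By Noetherian induction and Chevalley's theorem, it is enough to find a bound valid at all geometric points of some integral affine scheme $T$ which is dominant and of finite type over $T_0$.

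Write $g\colon U\to T$ for the family of the $U_\phi$, and $\bar\eta$ for the geometric generic point of $T$. Choose $T$ so that the conclusion of Theorem \ref{deligne} holds on all of it. Let $\beta_1,\dots,\beta_r$ be the elements of $H^2(U_{\bar\eta},\mu_2)$. By Theorem \ref{brauer}(3), each $\beta_i$ is generically a symbol $(a_i,b_i)$, and after multiplying by squares we may assume that $a_i,b_i$ are polynomials.

\'Etale cohomology commutes with filtered limits of affine schemes. After replacing $T$, we may therefore assume that $\beta_i\in H^2(U,\mu_2)$, that $a_i,b_i\in\OO(T)[x,y]$, and that $\beta_i=(a_i,b_i)$ on an open subset of $U$ which surjects onto $T$ and on which $a_ib_i$ is invertible. The $\beta_i$ give sections of the locally constant sheaf $R^2g_*\mu_2$ which exhaust one stalk. As $T$ is connected, they exhaust every stalk $H^2(U_\phi,\mu_2)$. The largest degree of the $a_i$ and $b_i$ is the required bound.
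\end{proof}

\begin{proof}[Proof of Theorem \ref{conic}]
By Lemmas \ref{plane} and \ref{symbols}, $\alpha=(a,b)$ with $a,b\in k[x,y]$ of bounded degree. Hence $X$ is birational to the hypersurface $a(x,y)u^2+b(x,y)v^2=1$ in $\mathbb{A}^4$.
\end{proof}

\section{$F$-Split Del Pezzo Fibrations}\label{S-dp}

We turn to fibrations over a curve.

\begin{theorem}\label{dp}
If $f\colon(X,\Delta)\to Z$ is admissible and $\dim Z=1$, then $X$ is birational to a hypersurface of bounded degree in $\PP^4$.
\end{theorem}

Here $Z\cong\PP^1$, since it is rationally chain connected, and $\rho(X)=2$ by Theorem \ref{mmp}(3). Write $G$ for a fibre, on $X$ or on a higher model, and $Y$ for the generic fibre of $f$. By Theorem \ref{smooth}, $Y$ is a smooth del Pezzo surface over $k(Z)$. Thus $1\leq K_Y^2\leq9$ and $-3K_Y$ is very ample \cite[Section III.3]{Kol96}. Divisors over $Y$ are the horizontal divisors over $X$, with the same log discrepancies, so $(Y,\Delta_Y)$ is $\epsilon$-klt.

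\begin{lemma}\label{threshold}
The pair $(Y,(1+t)\Delta_Y)$ is klt for $t=2^{-72q^2}/q$.
\end{lemma}

\begin{proof}
Degrees and intersection numbers are taken over $k(Z)$. Let $D$ be the reduced support of $\Delta_Y$ and put $b=-K_Y\cdot D$. Then $b\leq9/\delta\leq3q$, and $D^2\leq b^2$ by the Hodge index theorem.

Starting from $Y_0=Y$, repeatedly blow up a closed point at which $D_i+E_i$ does not have simple normal crossings. Here $D_i\subset Y_i$ is the strict transform of $D$, and $E_i$ is the reduced exceptional divisor of $Y_i\to Y$. To count the steps, consider the integer
\[
\Psi_i=(2K_{Y_i}+2D_i+E_i)\cdot D_i.
\]
We have $\Psi_0\leq2b^2-2b$. For a component $C$ of $D_i$, adjunction gives $(K_{Y_i}+C)\cdot C\geq-2h^0(\OO_C)$, and $h^0(\OO_C)$ divides the positive degree of $-K_Y$ on $C$. Hence $\Psi_i\geq-4b$.

Suppose that $D_i$ and $E_i$ have multiplicities $u$ and $v$ at the centre $x$. Then
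\[
\Psi_i-\Psi_{i+1}=u(2u+v-3)\deg x.
\]
Since $E_i$ has simple normal crossings, $u\geq1$ and $u+v\geq2$. So $\Psi$ drops unless $u=v=1$, when it is unchanged. In that case $D_i$ and $E_i$ are tangent at $x$, and the blowup produces a point with $(u,v)=(1,2)$, which we blow up next. We therefore reach a log resolution $Y_r$ with $r\leq2(2b^2+2b)\leq72q^2$.

By induction, the $i$-th exceptional curve has coefficient at most $2^{i-1}$ in $K_{Y_r/Y}$. Thus every curve $C\subset Y_r$ has $a(C,Y,0)\leq2^r$, and
\[
a(C,Y,(1+t)\Delta_Y)=(1+t)\,a(C,Y,\Delta_Y)-t\,a(C,Y,0)>\epsilon-2^rt>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{nef}
Let $B$ and $M$ be $\Q$-divisors on $X$, with $B$ effective and $M$ nef. Suppose that $(Y,B_Y)$ is klt and that $K_X+B+M$ is $f$-nef. Then $K_X+B+M+6G$ is nef.
\end{lemma}

\begin{proof}
On a log resolution $\pi\colon V\to X$ of $(X,B)$ write
\[
\pi^*(K_X+B)=K_V+H+J,
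\]
where $H$ collects the horizontal terms with positive coefficient. Then $(V,H)$ is klt and $\pi_*J\geq0$. Run a $(K_V+H)$-MMP over $X$, and replace $V,H,J$ by their images at its end. Now $-J$ is $\pi$-nef, so $J\geq0$ by the negativity lemma. As $J$ has no positive horizontal term, it is vertical.

Suppose that $\pi^*(K_X+B+M+6G)$ is negative on an extremal ray $\rho$ of $\overline{NE}(V)$. A class in $\overline{NE}(V)$ on which $G$ vanishes pushes forward into the ray contracted by $f$. By the $f$-nefness assumption, then, $G\cdot\rho>0$. Every curve on $V$ is either vertical or not contained in $J$, so
\[
\overline{NE}(V)=\overline{NE}(V)_{G=0}+\overline{NE}(V)_{J\geq0}.
\]
As $\rho$ is extremal, $J\cdot\rho\geq0$. It follows that $(K_V+H+6G)\cdot\rho<0$. By Theorem \ref{mmp}(1), $\rho$ is spanned by a curve $C$ with $(K_V+H)\cdot C\geq-6$. But $G\cdot C\geq1$, a contradiction.
\end{proof}

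\begin{proposition}\label{ample}
Put $n=6/t+1$ and $s=28(n+7)$. Then the Weil divisor $A=-K_X+nG$ is ample, and $A^3\leq27s$.
\end{proposition}

\begin{proof}
By Lemma \ref{threshold} we may apply Lemma \ref{nef} with $B=(1+t)\Delta$ and $M=0$. Thus $-tK_X+6G$ is nef. So $A$ is a sum of two independent nef classes, and it is ample because $\rho(X)=2$.

For $j\geq1$ the vector bundle $f_*\OO_X(jA)$ has rank $h^0(Y,-jK_Y)$, so
\[
h^0(X,j(A-sG))\geq h^0(X,jA)-js\,h^0(Y,-jK_Y).
\]
For $j$ large and divisible, the right side is $\frac16(A^3-3sK_Y^2)j^3+O(j^2)$. If $A^3>27s$, there is therefore an effective $D\sim_\Q A-sG$.

Since $D_Y\equiv-K_Y$ and $-3K_Y$ is very ample, $D_Y$ has multiplicity at most $3K_Y^2\leq27$ at each geometric point, and hence at each closed point. So $\frac1{28}D_Y$ has multiplicity less than $1$ everywhere, and $(Y,\frac1{28}D_Y)$ is klt. Apply Lemma \ref{nef} with $B=\frac1{28}D$ and $M=\frac{27}{28}A$. Here $K_X+B+M\equiv-7G$, so the lemma says that $-G$ is nef. This is absurd.
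\end{proof}

\begin{proof}[Proof of Theorem \ref{dp}]
By Lemma \ref{split} and the Leray sequence, $H^1(\PP^1,f_*\OO_X(3A))=0$. Hence $f_*\OO_X(3A+2G)$ is a direct sum of line bundles of positive degree. Since $3A+2G$ is very ample on $Y$, the system $|3A+2G|$ defines a birational map. The degree of its image is at most the volume
\[
(3A+2G)^3=27A^3+54K_Y^2,
\]
which is bounded by Proposition \ref{ample}. A general linear projection maps this image birationally onto a hypersurface of no greater degree in $\PP^4$.
\end{proof}

\section{Birational Boundedness}\label{S-end}

It remains to reduce to a Mori fibre space. This step is the same as in \cite{Sti}.

\begin{lemma}\label{reduction}
Every $X\in S_{\delta,\epsilon}$ is birational to the total space of an admissible fibration.
\end{lemma}

\begin{proof}
Let $X_0\to X$ be a small $\Q$-factorialisation and $\Delta_0$ the strict transform of $\Delta$. The condition $K_{X_0}+\Delta_0\equiv0$ is a system of rational linear equations in the coefficients of $\Delta_0$. The other conditions on these coefficients are open, as one sees on a fixed log resolution. So we may assume that $\Delta_0$ is a $\Q$-divisor.

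As $K_{X_0}\equiv-\Delta_0$ is not pseudo-effective, some $K_{X_0}$-MMP $X_0\dashrightarrow\cdots\dashrightarrow X_r$ ends in a Mori fibre space. Each $X_i$ is $\Q$-factorial and terminal, and is $F$-split by Lemma \ref{split}. Let $\Delta_i$ be the pushforward of $\Delta_0$. By Theorem \ref{mmp}(3) and induction, $K_{X_i}+\Delta_i\equiv0$ and every step is crepant for these pairs. Thus $(X_r,\Delta_r)$ is $\epsilon$-klt. The coefficients of $\Delta_r$ exceed $\delta$, and $\Delta_r\neq0$ because $K_{X_r}\not\equiv0$.

Rational chain connectedness passes to images. It also lifts along $X_0\to X$ and along each flipped contraction. Indeed these morphisms have only finitely many non-trivial fibres, so rational curves lift, and the fibres are rationally chain connected by Theorem \ref{mmp}(4). Hence $X_r$ is rationally chain connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
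By Lemma \ref{reduction}, $X$ is birational to the total space $X'\in S_{\delta,\epsilon}$ of an admissible fibration $X'\to Z$. If $Z$ is a point, then $X'$ is Fano of Picard number $1$. Otherwise $X'$ is birational to a hypersurface of bounded degree in $\PP^4$, by Theorem \ref{conic} or Theorem \ref{dp}.
\end{proof}

\begin{remark}\label{zero}
Let $X$ satisfy the first two conditions of Theorem \ref{main}. Then $K_X$ cannot be both Cartier and numerically trivial. Otherwise the splitting, being a non-zero section of $(1-p)K_X$, would give $(p-1)K_X\sim0$. The cyclic cover trivialising $K_X$ would be \'etale, hence terminal, $F$-split and uniruled. Terminal threefolds in characteristic $p>5$ are Cohen--Macaulay \cite{ABL} and $W\OO$-rational \cite[Theorem 1.4]{GNT}. By \cite[Theorem 1.2]{PZ}, a normal projective $F$-split variety with these two properties and trivial canonical bundle is not uniruled.
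\end{remark}

\begin{thebibliography}{CDHJS21}

\bibitem[ABL22]{ABL} E.~Arvidsson, F.~Bernasconi and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

\bibitem[AM72]{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. \textbf{25} (1972).

\bibitem[Bir16]{Bir} C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[BW17]{BW} C.~Birkar and J.~Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$}, Adv. Math. \textbf{313} (2017).

\bibitem[CTX15]{CTX} P.~Cascini, H.~Tanaka and C.~Xu, \emph{On base point freeness in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[CDHJS21]{CDHJS} W.~Chen, G.~Di~Cerbo, J.~Han, C.~Jiang and R.~Svaldi, \emph{Birational boundedness of rationally connected Calabi--Yau 3-folds}, Adv. Math. \textbf{378} (2021).

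\bibitem[CTS21]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CP08]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

\bibitem[dJ04]{dJ} A.~J.~de~Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. \textbf{123} (2004).

\bibitem[Del77]{Del} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[GNT19]{GNT} Y.~Gongyo, Y.~Nakamura and H.~Tanaka, \emph{Rational points on log Fano threefolds over a finite field}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1512.05003.

\bibitem[Jia18]{JiaC} C.~Jiang, \emph{On birational boundedness of Fano fibrations}, Amer. J. Math. \textbf{140} (2018).

\bibitem[Jia26]{JiaX} X.~Jiang, \emph{Boundedness and Kawamata--Viehweg vanishing for threefolds of Fano type in large characteristic}, arXiv:2611.32354.

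\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol17]{Kol17} J.~Koll\'ar, \emph{Conic bundles that are not birational to numerical Calabi--Yau pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MR85]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem[MFK94]{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[PW22]{PW} Zs.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. \textbf{144} (2022).

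\bibitem[PZ21]{PZ} Zs.~Patakfalvi and M.~Zdanowicz, \emph{Ordinary varieties with trivial canonical bundle are not uniruled}, Math. Ann. \textbf{380} (2021); arXiv:2006.04692.

\bibitem[PS09]{PS09} Yu.~Prokhorov and V.~V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[PS26]{PS26} Yu.~Prokhorov and V.~V.~Shokurov, \emph{Tetragonal conic bundles}, arXiv:2611.09365.

\bibitem[Sti23]{Sti} L.~Stigant, \emph{On the boundedness of globally $F$-split varieties}, Math. Z. (2023), doi:10.1007/s00209-023-03236-3. Numbering follows arXiv:2008.08123.

\bibitem[Wit21]{Wit} J.~Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. \textbf{381} (2021).

\end{thebibliography}

\end{document}
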